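\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\DeclareMathOperator{\Mult}{Mult}
\begin{document}

\title{Networks, Complex Hyperbolic Space, and\\ Pick Interpolation up to a Constant}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $H$ be a Hilbert function space whose norm is the energy of an electrical network or, more generally, a Dirichlet form. We prove that $H$ satisfies the complete Pick theorem up to the factor $3$: every matrix multiplier of the restriction of $H$ to any subset extends to a multiplier of $H$ with at most three times the norm. The exact theorem holds only for spaces which come from subsets of complex hyperbolic space. The approximate theorem has no such explanation, even after renorming: for $n\geq3$ the Dirichlet space of $\mathbb Z^n$ has an equivalent complete Pick norm if and only if $n\leq4$.
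\end{abstract}

\tableofcontents

\section{Introduction and Summary}

This section describes the results informally. Precise definitions follow in Section 2.

A reproducing kernel Hilbert space, RKHS, has the complete Pick property, CPP, if matrix multipliers given on a subset always extend with no increase of norm. By the work of McCullough, Quiggin, and Agler and McCarthy, this happens exactly when the kernel is induced by a map into complex hyperbolic space \cite{AM}. Rochberg \cite{R1} developed the resulting dictionary between function theory and geometry. His main family of examples consists of Dirichlet spaces on trees, for which he constructed the map explicitly. These are relatives of the Sobolev spaces on an interval treated by Agler \cite{Ag} and Quiggin \cite{Q}.

We take up two questions raised by that picture. First, the construction for trees depends on the absence of loops. Is there a Pick theorem on a general graph? Second, many applications need only an extension whose norm is controlled by a fixed constant. The usual way to obtain one is to find an equivalent norm with the CPP, as in \cite{AHMR2}. Is that the only way? In other words, does the correspondence with hyperbolic space survive the introduction of constants?

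Our main result, Theorem \ref{main}, answers the first question. Let $k$ be the Green function of any network, with any conductances. If the Pick matrix
\[
\Big(\big(I-W_iW_j^*\big)\,k(x_i,x_j)\Big)
\]
is positive semidefinite, then some multiplier of norm at most $3$ takes the values $W_i$ at the points $x_i$. The constant does not depend on the network, the number of points, or the size of the matrices $W_i$. The same extension theorem holds for every regular Dirichlet form. In particular it holds for the Sobolev spaces $W^{s,2}(\mathbb R^n)$, $0<s\leq1$, and arbitrary subsets of $\mathbb R^n$. The closest earlier results we know are the exact theorems for intervals and trees, and the trace theorems of Maz'ya and Shaposhnikova \cite{MS} for regular sets such as hyperplanes and Lipschitz domains.

The answer to the second question is negative. By Theorem \ref{lattice}, for $n\geq5$ the multiplier algebra of the Dirichlet space of $\mathbb Z^n$ is not isomorphic, even as an abstract algebra, to that of any space with the CPP. For $n=3,4$ there is an equivalent norm with the CPP. Rochberg \cite{R2} and Hartz \cite{Ha} found geometric obstructions to realizing a space in a finite dimensional ball. The obstruction here applies to balls of every dimension, finite or infinite.

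Section 2 fixes notation. In Section 3 we prove an estimate on finite networks, using excursions of the random walk. We then convert it to a statement about matrices, a Lipschitz version of Douglas' factorization lemma with constants independent of dimension. In Section 4 that statement gives the Pick theorem. As applications we describe traces of Sobolev multipliers, and interpolating sequences on all networks. Section 5 is about lattices and hyperbolic space, and the last section lists what remains open.

\section{Background and Notation}

\subsection{Function Spaces and Multipliers}

To include Sobolev spaces we use the setting of Aronszajn and Smith \cite{AS}. Let $X$ be a set with a $\sigma$-ideal of \emph{negligible} subsets; ``q.e.'' means outside a negligible set. A \emph{function space} is a separable Hilbert space $H$ of complex functions on $X$, identified when equal q.e., in which every convergent sequence has a subsequence converging q.e.\ to its limit. We also suppose that some $w\in H$ is nonzero q.e. For a RKHS only the empty set is negligible. In that case $k_x$ is the reproducing kernel at $x$ and $\hat k_x=k_x/\|k_x\|$.

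We write $M_{p,q}$ for the $p\times q$ matrices and $|\cdot|$ for the Euclidean or Hilbert--Schmidt norm. If $f=(f_{ij})$ has entries in $H$ then $\|f\|^2=\sum\|f_{ij}\|^2$.

For $F\subset X$ let $H_F$ be the space of restrictions to $F$, with the quotient norm. A function $\varphi:F\to M_{p,q}$ is a \emph{multiplier} of $H_F$ if $f\mapsto\varphi f$ is a bounded map from $H_F^q$ to $H_F^p$. Its norm is the norm of that map. The algebra of scalar multipliers of $H$ is $\Mult(H)$.

\begin{lemma}\label{basic}
\begin{enumerate}
\item If $\{f_j\}$ is bounded in $H$ and $f_j\to f$ q.e., then $f\in H$ and $\|f\|\leq\limsup\|f_j\|$.
\item If $\varphi$ is a multiplier of $H_F$ of norm at most one, then $\varphi(x)$ is a contraction for q.e.\ $x\in F$.
\end{enumerate}
\end{lemma}

\begin{proof}
A subsequence of $\{f_j\}$ converges weakly. By Mazur's theorem convex combinations of its tails converge in norm, and hence, along a subsequence, q.e. Thus the weak limit is $f$, which gives (1).

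For (2), let $\xi,\eta$ be unit vectors and $u=\langle\varphi\xi,\eta\rangle$. This is a scalar multiplier of norm at most one. If $0<t<1$ then $(tu)^jw\to0$ in $H_F$, and so q.e.\ on $F$ along a subsequence. Hence $|u|\leq1/t$ q.e. Now let $t,\xi,\eta$ run through countable dense sets.
\end{proof}

\subsection{The Pick Constant and Complex Hyperbolic Space}

The \emph{Pick constant} $\gamma(H)$ is the infimum of the numbers $\gamma$ with the following property. For all $F$, $p$ and $q$, each $p\times q$ multiplier of $H_F$ of norm one is the restriction of a multiplier of $H$ of norm at most $\gamma$. If $H$ is a RKHS and $F$ is finite, then $\varphi$ has norm at most one exactly when its Pick matrix is positive semidefinite. Thus the CPP is the statement $\gamma(H)=1$. Finiteness of $\gamma(H)$ is unaffected by passing to an equivalent norm.

As in \cite{R1}, we take spaces with the CPP to be irreducible: no two kernel functions are orthogonal or parallel. These are exactly the spaces whose kernels have the form
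\begin{equation}\label{AM}
k(x,y)=\frac{a(x)\overline{a(y)}}{1-\langle\Phi(x),\Phi(y)\rangle},
\end{equation}
with $a$ nonvanishing and $\Phi$ a one to one map into the open unit ball of a Hilbert space \cite[Ch.~8]{AM}. The rescaling factor $a$ has no effect on multiplier norms. Neither does composing $\Phi$ with an automorphism of the ball.

The ball $\mathbb B^d$ is a model of complex hyperbolic space, $\mathbb{CH}^d$. The Drury--Arveson space $DA_d$ has kernel $(1-\langle z,z'\rangle)^{-1}$. Its normalized kernels determine the hyperbolic distance $\beta$ by
\begin{equation}\label{cosh}
\cosh\beta(z,z')=\frac{|1-\langle z,z'\rangle|}{\sqrt{(1-|z|^2)(1-|z'|^2)}}=\frac1{|\langle\hat k_z,\hat k_{z'}\rangle|}.
\end{equation}

\subsection{Markovian Spaces}

We call $H$ \emph{Markovian} if it has the following property. Whenever $f\in H^p$ and $T:\mathbb C^p\to\mathbb C^q$ is $1$-Lipschitz with $T(0)=0$,
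\begin{equation}\label{markov}
T\circ f\in H^q\quad\text{and}\quad\|T\circ f\|\leq\|f\|.
\end{equation}

The basic example is a \emph{network}: a countable set with symmetric conductances $c(x,y)\geq0$, weights $\kappa(x)\geq0$, and norm
\[
\|f\|^2=\tfrac12\sum_{x,y}c(x,y)|f(x)-f(y)|^2+\sum_x\kappa(x)|f(x)|^2 .
\]
We may take all functions of finite norm, or the completion of the finitely supported ones, provided point evaluations are bounded. The reproducing kernel is then a Green function of the network. The tree spaces of \cite[Sec.~7]{R1} are of this type.

Condition (\ref{markov}) is also clear for $W^{s,2}$, $0<s\leq1$, with the usual gradient or difference norms. There we use quasi-continuous representatives, and the negligible sets are those of capacity zero. More generally it holds for the domain of any regular Dirichlet form $\mathcal E$, with $\|f\|^2=\mathcal E(f)+\|f\|_{L^2}^2$. Indeed $\mathcal E$ is the increasing limit of forms
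\[
\iint|f(x)-f(y)|^2\,d\sigma(x,y)+\int|f|^2\,d\kappa
\]
with positive measures $\sigma,\kappa$, and its domain is where the limit is finite. For this, and for convergence q.e., see \cite[Secs.~1.3, 1.4, 2.1]{FOT}.

\section{Finite Networks}

\subsection{Excursions}

Let $X$ be finite, with symmetric conductances $c(x,y)>0$ for $x\neq y$ and $c(x,x)=0$. For matrix valued $g$ set
\[
E(g)=\tfrac12\sum_{x,y}c(x,y)|g(x)-g(y)|^2,\qquad d(x)=\sum_yc(x,y).
\]
Fix a nonempty set $F\subset X$. An \emph{excursion} is a path $e=(x_0,\dots,x_l)$, $l\geq1$, whose ends $e_-=x_0$ and $e_+=x_l$ are in $F$ and whose other points are not. Its weight is
\[
\mu(e)=\frac{c(x_0,x_1)\cdots c(x_{l-1},x_l)}{d(x_1)\cdots d(x_{l-1})},
\]
which is unchanged if $e$ is reversed.

Suppose that for each $x\notin F$ we are given an $N\times N$ orthogonal projection $P_x$. For $g:F\to M_{r,N}$ define the constrained energy
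\[
E_P(g)=\min\big\{E(\tilde g):\ \tilde g=g\text{ on }F,\ \ \tilde g(x)P_x=\tilde g(x)\text{ for }x\notin F\big\}.
\]
If every $P_x$ is the identity we write $E_I(g)$; this is the energy of the harmonic extension. To each excursion we attach a contraction $\Pi_e$ and an $N\times2N$ matrix $V_e$:
\[
\Pi_e=P_{x_1}\cdots P_{x_{l-1}},\qquad V_e=\big(\Pi_e,\ (I-\Pi_e\Pi_e^*)^{1/2}\big).
\]
Also set $J=(I,0)$. Then $V_eV_e^*=JJ^*=I$ and $V_eJ^*=\Pi_e$.

\begin{lemma}\label{excursion}
For every $g:F\to M_{r,N}$,
\begin{align*}
E_P(g)&=\tfrac12\sum_e\mu(e)\,|g(e_-)V_e-g(e_+)J|^2,\\
E_I(g)&=\tfrac12\sum_e\mu(e)\,|g(e_-)-g(e_+)|^2 .
\end{align*}
\end{lemma}

The second formula is classical, see \cite[Ch.~5]{CF}. Path expansions like the first are familiar for connection Laplacians, see \cite{KL}.

\begin{proof}
Denote the minimizing extension again by $g$, and let $Lg(x)=d(x)g(x)-\sum_yc(x,y)g(y)$. The Euler equation is $Lg(x)P_x=0$ for $x\notin F$. Equivalently,
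\[
g(x)=\sum_y\frac{c(y,x)}{d(x)}\,g(y)P_x\qquad(x\notin F).
\]
Substitute this equation into itself repeatedly. After $l$ steps the remainder is at most $\max|g|$ times the probability that the random walk avoids $F$ for $l$ steps, and so it tends to zero. We obtain
\begin{equation}\label{paths}
\sum_yc(y,x)g(y)=\sum_{e:\,e_+=x}\mu(e)\,g(e_-)\Pi_e\qquad(x\in F).
\end{equation}
Taking $g$ constant and all $P_x=I$ gives $\sum_{e_+=x}\mu(e)=d(x)$. By reversal, $\sum_{e_-=x}\mu(e)=d(x)$ as well.

Now $E(g)=\sum_x\langle Lg(x),g(x)\rangle$. For $x\notin F$ the summand equals $\langle Lg(x)P_x,g(x)\rangle=0$. Using (\ref{paths}) for the other summands,
\[
E(g)=\tfrac12\sum_e\mu(e)\Big(|g(e_-)|^2+|g(e_+)|^2-2\operatorname{Re}\langle g(e_-)\Pi_e,g(e_+)\rangle\Big).
\]
This is the first formula, and the second is a special case.
\end{proof}

\subsection{The Basic Estimate}

\begin{proposition}\label{key}
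Let $f:X\to M_{q,N}$ and $h:X\to M_{p,N}$. Suppose that for each $x\in F$ there is a contraction $\varphi(x)\in M_{p,q}$ with $h(x)=\varphi(x)f(x)$. Then there is $\psi:X\to M_{p,q}$, equal to $\varphi$ on $F$, with
\[
E(\psi f)^{1/2}\leq2E(f)^{1/2}+E(h)^{1/2}.
\]
\end{proposition}

\begin{proof}
For $x\notin F$ let $P_x$ be the projection of $\mathbb C^N$ onto $(\ker f(x))^\perp$. A matrix $g\in M_{p,N}$ belongs to $M_{p,q}f(x)$ if and only if $gP_x=g$. Hence the minimum of $E(\psi f)$ over all extensions $\psi$ of $\varphi$ is $E_P(h|_F)$.

Fix an excursion $e$, and use the subscripts $\pm$ for values at its ends. Because $h_-=\varphi_-f_-$,
\begin{equation}\label{leibniz}
h_-V_e-h_+J=\varphi_-\big(f_-V_e-f_+J\big)-\varphi_-\big(f_--f_+\big)J+\big(h_--h_+\big)J .
\end{equation}
Multiplying by $\varphi_-$ on the left, or by $J$ on the right, does not increase the Hilbert--Schmidt norm. Therefore Lemma \ref{excursion} and the triangle inequality in $\ell^2(\mu)$ give
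\[
E_P(h|_F)^{1/2}\leq E_P(f|_F)^{1/2}+E_I(f|_F)^{1/2}+E_I(h|_F)^{1/2}.
\]
Since $f(x)P_x=f(x)$, the function $f$ is a competitor in the first two minimum problems on the right. The function $h$ is a competitor in the third.
\end{proof}

\subsection{A Lipschitz Version of Douglas' Lemma}

The conductances in Proposition \ref{key} are arbitrary, so they can be removed by duality. We use a standard fact about convex inequalities; compare \cite{FGH}.

\begin{lemma}\label{convex}
Let $u_1,\dots,u_r$ be real valued convex functions on a convex set $\mathcal C$, each bounded below. Suppose that for all $\lambda_1,\dots,\lambda_r>0$ there is a point of $\mathcal C$ at which $\sum\lambda_iu_i\leq0$. Then for each $\varepsilon>0$ there is a point at which every $u_i\leq\varepsilon$.
\end{lemma}

\begin{proof}
The set $U$ of vectors in $\mathbb R^r$ which dominate some value of $(u_1,\dots,u_r)$ is convex. If the conclusion fails then $0$ is not in its closure, so $\lambda\cdot v\geq\delta>0$ on $U$ for some $\lambda$. Since $U$ is closed under increasing the coordinates, all $\lambda_i\geq0$. Since the $u_i$ are bounded below, we can increase every $\lambda_i$ slightly and keep $\lambda\cdot v>0$ on $U$. That contradicts the hypothesis.
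\end{proof}

Douglas' lemma \cite{D} says that $h^*h\leq f^*f$ if and only if $h=\varphi f$ for a contraction $\varphi$. The subspace $M_{p,q}f$ does not vary continuously with $f$, and projection onto it is badly behaved when $f$ has small singular values. Nevertheless we have the following.

\begin{theorem}\label{douglas}
For all $p,q,N$ there is a map $T:M_{q,N}\times M_{p,N}\to M_{p,N}$ such that
\begin{enumerate}
\item $T(f,h)\in M_{p,q}f$ for all $f$ and $h$;
\item $T(f,h)=h$ whenever $h^*h\leq f^*f$;
\item $|T(f,h)-T(f',h')|^2\leq6|f-f'|^2+3|h-h'|^2$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $X$ be a finite set of pairs $x=(f(x),h(x))$ which contains $(0,0)$, and let $F$ consist of those pairs in $X$ with $h^*h\leq f^*f$. The functions $T$ on $X$ which satisfy (1) and (2) form a convex set $\mathcal C$. For each two element subset $\{x,y\}$ of $X$ define
\[
u_{xy}(T)=|T(x)-T(y)|^2-6|f(x)-f(y)|^2-3|h(x)-h(y)|^2 .
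\]
Given positive numbers $c(x,y)$, apply Proposition \ref{key} and put $T=\psi f$. Then $T\in\mathcal C$. Since $(2a+b)^2\leq6a^2+3b^2$, we have $\sum c(x,y)u_{xy}(T)\leq0$. By Lemma \ref{convex}, for each $\varepsilon\in(0,1]$ there is a $T\in\mathcal C$ with all $u_{xy}(T)\leq\varepsilon$. Because $T(0,0)=0$, this $T$ satisfies
\begin{equation}\label{bound}
|T(f,h)|^2\leq6|f|^2+3|h|^2+1 .
\end{equation}

The functions on all of $M_{q,N}\times M_{p,N}$ which satisfy (1), (2) and (\ref{bound}) form a product of nonempty compact sets. We have shown that the closed conditions $u_{xy}\leq\varepsilon$ on that product have the finite intersection property. Any $T$ which satisfies all of them satisfies (3).
\end{proof}

This is in the spirit of the inequality of Araki and Yamagami \cite{AY}, by which $f\mapsto(f^*f)^{1/2}$ is Lipschitz in the Hilbert--Schmidt norm with a constant independent of dimension.

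\section{The Pick Theorem}

\subsection{Extending Multipliers}

\begin{theorem}\label{main}
If $H$ is a Markovian function space on $X$ then $\gamma(H)\leq3$. More precisely, let $F$ be any subset of $X$ and let $\varphi:F\to M_{p,q}$ be a multiplier of $H_F$ of norm at most one. Then there is a multiplier $\psi:X\to M_{p,q}$ of $H$, of norm at most $3$, with $\psi=\varphi$ q.e.\ on $F$.
\end{theorem}

\begin{proof}
We first find an extension suited to a single matrix valued test function. Let $f:X\to M_{q,N}$ have entries in $H$. Applying the hypothesis to each column gives $h:X\to M_{p,N}$, with entries in $H$, such that $h=\varphi f$ q.e.\ on $F$ and $\|h\|\leq\|f\|$. With $T$ from Theorem \ref{douglas}, set $g(x)=T(f(x),h(x))$. Then $g$ is a $1$-Lipschitz function of $(\sqrt6f,\sqrt3h)$ which vanishes at the origin. By (\ref{markov}) its entries are in $H$ and
\[
\|g\|^2\leq6\|f\|^2+3\|h\|^2\leq9\|f\|^2 .
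\]
By Lemma \ref{basic}, $h^*h\leq f^*f$ q.e.\ on $F$, and so $g=h=\varphi f$ there. For $x\notin F$ choose $\psi(x)$ with $g(x)=\psi(x)f(x)$, and put $\psi=\varphi$ on $F$. We have produced an extension $\psi$, depending on $f$, with
\begin{equation}\label{one}
\|\psi f\|\leq3\|f\| .
\end{equation}

Next we remove the dependence on $f$. Let $\{f_i\}$ be a dense sequence in $H^q$ whose first $q$ terms are the columns of $wI$. Fix $r\geq q$. Let $\mathcal C$ be the convex set of extensions $\psi$ of $\varphi$ such that $\psi f_i\in H^p$ for $i\leq r$, and let
\[
u_i(\psi)=\|\psi f_i\|^2-9\|f_i\|^2 .
\]
Given $\lambda_i>0$, apply (\ref{one}) to the matrix $f$ with columns $\sqrt{\lambda_i}\,f_i$. This gives $\psi\in\mathcal C$ with $\sum\lambda_iu_i(\psi)\leq0$. By Lemma \ref{convex} there is an extension $\psi_r$ with
\begin{equation}\label{many}
\|\psi_rf_i\|^2\leq9\|f_i\|^2+1/r\qquad(i\leq r).
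\end{equation}

Finally we pass to a limit. The entries of $w\psi_r$ are bounded in $H$. Inequality (\ref{many}) persists if $\psi_r$ is replaced by a convex combination of $\psi_r,\psi_{r+1},\dots$. By Mazur's theorem we may therefore suppose that $w\psi_r$ converges in norm and, after taking a subsequence, q.e. Since $w\neq0$ q.e., $\psi_r$ converges q.e.\ to an extension $\psi$ of $\varphi$. Lemma \ref{basic} gives $\psi f_i\in H^p$ and $\|\psi f_i\|\leq3\|f_i\|$ for every $i$. Any $f\in H^q$ is the limit, in norm and q.e., of a sequence of the $f_i$. Applying Lemma \ref{basic} again gives $\psi f\in H^p$ and $\|\psi f\|\leq3\|f\|$.
\end{proof}

\subsection{About the Proof}

Interpolation problems outside the complete Pick class are typically governed by a family of kernels rather than by one. That idea goes back to Abrahamse \cite{Ab}, and general forms are in \cite{CLW} and \cite{DH}. Our passage from (\ref{one}) to a single multiplier is a version of the same duality. For a network the family consists of the forms $E_P$, and the Pick matrix tests only $E_I$.

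The new point is that this one test controls all the others. In (\ref{leibniz}) the data act on the left and the matrices $V_e$ act on the right, so the two operations commute. The error terms involve only $E_I$, and $E_I\leq E_P$. That is why neither the size of the matrices nor the loops of the network enter the estimate.

\subsection{Traces and Interpolating Sequences}

For Sobolev spaces Theorem \ref{main} reads as follows. No regularity of $F$ is needed, and neither is a description of the trace space.

\begin{corollary}
Let $0<s\leq1$ and $F\subset\mathbb R^n$. The multipliers of the trace space $W^{s,2}(\mathbb R^n)|_F$ are exactly the traces on $F$ of multipliers of $W^{s,2}(\mathbb R^n)$.
\end{corollary}

Carleson's description of interpolating sequences was extended to the classical Dirichlet space by Bishop and by Marshall and Sundberg, see \cite{Se}, and to all spaces with the CPP in \cite{AHMR1}. It also holds on every network.

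\begin{corollary}
Let $H$ be a Markovian RKHS on $X$ and let $S\subset X$ be countable. The following are equivalent:
\begin{enumerate}
\item Every bounded function on $S$ is the restriction of a multiplier.
\item $\{\hat k_x\}_{x\in S}$ is a Riesz sequence.
\item There are $\varepsilon,B>0$ such that $|\langle\hat k_x,\hat k_y\rangle|^2\leq1-\varepsilon$ for $x\neq y$ in $S$, and $\sum_{x\in S}|\langle f,\hat k_x\rangle|^2\leq B^2\|f\|^2$ for $f\in H$.
\end{enumerate}
\end{corollary}

\begin{proof}
In any RKHS, (1) implies (2) and (2) implies (3) \cite[Ch.~9]{AM}. If (2) holds then every bounded function is a multiplier of $H_S$, and Theorem \ref{main} gives (1).

Assume (3). To obtain the lower Riesz bound we may suppose that $S$ is finite. For $x\in S$ set
\[
v_x=\max_{y\in S\setminus\{x\}}\big|\langle\hat k_x,\hat k_y\rangle\,\hat k_y\big|,\qquad f_x=\big(|\hat k_x|-v_x\big)_+ .
\]
By (\ref{markov}), $\|v_x\|\leq B$ and $\|f_x\|\leq1+B$. For $y\in S\setminus\{x\}$ we have $v_x(y)\geq|\hat k_x(y)|$, and so $f_x(y)=0$. Also $v_x(x)\leq(1-\varepsilon)\|k_x\|$, and so $f_x(x)\geq\varepsilon\|k_x\|$.

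Given numbers $a_x\geq0$, the function $\max_x a_x\|k_x\|f_x/f_x(x)$ takes the value $a_x\|k_x\|$ at each $x\in S$. By (\ref{markov}) its norm is at most $\varepsilon^{-1}(1+B)(\sum a_x^2)^{1/2}$. Complex data are a combination of four nonnegative sequences. The lower Riesz bound follows by duality.
\end{proof}

\section{Lattices and $\mathbb{CH}^d$}

\subsection{The Spaces}

For $n\geq3$ let $\mathcal D=\mathcal D(\mathbb Z^n)$ be the completion of the finitely supported functions on $\mathbb Z^n$ in the norm $\|f\|^2=\sum|f(x)-f(y)|^2$, the sum being over the edges of the lattice. This is a Markovian RKHS. Its kernel is $G(x-y)$, where $G$ is the sequence of Fourier coefficients of $1/\sum_j(2-2\cos\theta_j)$. By Theorem \ref{main}, $\gamma(\mathcal D)\leq3$ for every $n$.

\begin{theorem}\label{lattice}
For $n\geq3$ the following are equivalent:
\begin{enumerate}
\item $n\leq4$.
\item $\mathcal D(\mathbb Z^n)$ has an equivalent norm with the CPP.
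\item $\Mult(\mathcal D(\mathbb Z^n))$ is isomorphic as an algebra to the multiplier algebra of some space with the CPP.
\end{enumerate}
\end{theorem}

Clearly (2) implies (3). We prove the other two implications in turn.

\subsection{Dimensions Three and Four}

For $x\in\mathbb R^n$ set $t_x=\frac12+|x|^2$ and $\Phi(x)=(t_x-1,2x)/(t_x+1)\in\mathbb B^{n+1}$. Then
\[
1+|x-y|^2=\tfrac12(t_x+1)(t_y+1)\big(1-\langle\Phi(x),\Phi(y)\rangle\big).
\]
Thus $(1+|x-y|^2)^{-1}$ has the form (\ref{AM}); the lattice has been placed on a horosphere in a totally real subspace. Powers of a complete Pick kernel with exponent in $(0,1]$ are again complete Pick kernels \cite[Remark 8.10]{AM}. Hence, for $n=3,4$,
\[
K(x-y)=(1+|x-y|^2)^{-(n-2)/2}
\]
has the CPP.

Up to a constant factor, $K(x)=\int_0^\infty s^{n/2-2}e^{-s}e^{-s|x|^2}ds$. By Poisson summation $K$ is therefore the sequence of Fourier coefficients of a positive multiple of
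\[
\sum_{j\in\mathbb Z^n}\int_0^\infty s^{-2}e^{-s}e^{-|\theta+2\pi j|^2/4s}\,ds,\qquad\theta\in[-\pi,\pi]^n .
\]
The term $j=0$ is comparable to $|\theta|^{-2}$. The other terms are positive and have bounded sum. So the whole is comparable to $1/\sum_j(2-2\cos\theta_j)$. Hence each of the kernels $K$ and $G$ is dominated by a multiple of the other, and they define the same space with equivalent norms. This proves that (1) implies (2).

\subsection{Dimensions Five and Higher}

In this subsection $C$ denotes constants which depend only on $n$. Let $Q\subset\mathbb Z^n$ be a cube with $r^n$ points, and let $\sum_{x\sim y}$ denote the sum over the edges in $Q$. We use three standard estimates. For $u:Q\to\mathbb C$,
\begin{equation}\label{ell2}
C^{-1}r^{-2}\sum_Q|u|^2\leq\|u\|_{\mathcal D_Q}^2\leq C\sum_Q|u|^2 .
\end{equation}
The left side follows from the Sobolev and H\"older inequalities, and the right side from extension by zero. A piecewise linear cutoff gives
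\begin{equation}\label{cap}
\|1\|_{\mathcal D_Q}^2\leq Cr^{n-2}.
\end{equation}
Finally, joining points by paths which change one coordinate at a time gives, for vector valued $u$ and $\alpha=1,2$,
\begin{equation}\label{poincare}
r^{-n}\sum_{x,y\in Q}|u(x)-u(y)|^\alpha\leq Cr^\alpha\sum_{x\sim y}|u(x)-u(y)|^\alpha .
\end{equation}

The obstruction is already present in finite dimensional spaces.

\begin{proposition}\label{far}
Let $n\geq5$ and $M\geq1$. There is a cube $Q_0\subset\mathbb Z^n$ such that no space $H$ on $Q_0$ with the CPP satisfies
\begin{equation}\label{close}
M^{-1}\|u\|_{\Mult(H)}\leq\|u\|_{\Mult(\mathcal D_{Q_0})}\leq M\|u\|_{\Mult(H)}\qquad(u:Q_0\to\mathbb C).
\end{equation}
\end{proposition}

\begin{proof}
Let $Q_0=\{0,\dots,rR-1\}^n$. We will choose first the even integer $r$ and then the integer $R$, both depending only on $n$ and $M$. Suppose (\ref{close}) holds. We may assume that the kernels $k_x$ of $H$ are the $DA_d$ kernels at points $\Phi(x)\in\mathbb B^d$.

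Let $Q\subset Q_0$ be a cube of side $l$. We can extend multipliers from $Q$ to $Q_0$ using the CPP for $H$ and Theorem \ref{main} for $\mathcal D$. Hence the multiplier norms of $H_Q$ and $\mathcal D_Q$ agree within a factor $3M$. By (\ref{ell2}), every function $Q\to\{\pm1\}$ is then a multiplier of $H_Q$ of norm at most $\Lambda_l=CMl$. The adjoint of such a multiplier changes the signs of the $\hat k_x$. Averaging over the signs gives
\begin{equation}\label{riesz}
\Lambda_l^{-2}\sum_Q|a_x|^2\leq\Big\|\sum_Qa_x\hat k_x\Big\|^2\leq\Lambda_l^2\sum_Q|a_x|^2 .
\end{equation}

\smallskip
\emph{Most of each small cube is mapped to a set of bounded diameter.} Let $Q\subset Q_0$ have side $r$, and set $\eta=\Lambda_r^{-2}/(2r^n)$. Join $x,y\in Q$ if $|\langle\hat k_x,\hat k_y\rangle|>\eta$, and call the connected components of the resulting graph \emph{clusters}. By (\ref{cosh}) the image under $\Phi$ of a cluster has hyperbolic diameter at most $L=r^n\operatorname{arccosh}(1/\eta)$.

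Let $A$ be the Gram matrix of $\{\hat k_x\}_{x\in Q}$, and let $A_0$ be obtained from $A$ by replacing the entries between different clusters by zero. Then $\|A-A_0\|\leq r^n\eta=\Lambda_r^{-2}/2$, so (\ref{riesz}) gives $\frac12A\leq A_0\leq\frac32A$. Suppose $\sigma:Q\to\{\pm1\}$ is constant on each cluster. As a diagonal matrix it commutes with $A_0$, and so its multiplier norm on $H_Q$ is at most $\sqrt3$. Its multiplier norm on $\mathcal D_Q$ is thus at most $CM$. Applying it to the function $1$ and using (\ref{cap}),
\[
\sum_{x\sim y}|\sigma(x)-\sigma(y)|\leq\sum_{x\sim y}|\sigma(x)-\sigma(y)|^2\leq\|\sigma\|_{\mathcal D_Q}^2\leq CM^2r^{n-2}.
\]
Use (\ref{poincare}) with $\alpha=1$ and average over all such $\sigma$. We find that at most $CM^2r^{2n-1}$ of the $r^{2n}$ pairs $(x,y)$ lie in different clusters. Fix $r$ so large that $CM^2/r<1/10$. Then one cluster contains more than nine tenths of $Q$. We call it the \emph{core} of $Q$.

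\smallskip
\emph{A coarse lattice in hyperbolic space.} For $v\in\{0,\dots,R-1\}^n$ let
\[
Q_v=\tfrac r2v+\{0,\dots,r-1\}^n\subset Q_0 .
\]
Select $x_v$ in the core of $Q_v$ and set $z_v=\Phi(x_v)$. If $v\sim v'$ then $Q_v$ and $Q_{v'}$ share half of their points, so their cores meet. Hence
\begin{equation}\label{lip}
\beta(z_v,z_{v'})\leq2L\qquad(v\sim v').
\end{equation}
The function $z\mapsto\sum_v\log\cosh\beta(z,z_v)$ attains a minimum on $\mathbb B^d$. After composing $\Phi$ with an automorphism we may suppose that it does so at the origin. Differentiating there, using (\ref{cosh}), gives $\sum_vz_v=0$.

\smallskip
\emph{The contradiction.} From now on the constants $C_i$ depend on $n$ and $M$ but not on $R$. The function $1$ is a unit vector in $DA_d$, and $|\langle1,\hat k_x\rangle|^2=1-|\Phi(x)|^2$. Each $x$ lies in at most $2^n$ of the cubes $Q_v$. So the upper bound in (\ref{riesz}), for the cube $Q_0$, gives
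\begin{equation}\label{mass}
\sum_v(1-|z_v|^2)\leq2^n\Lambda_{rR}^2=C_1R^2 .
\end{equation}
For any $z,z'\in\mathbb B^d$, by (\ref{cosh}),
\[
|z-z'|^2\leq2|1-\langle z,z'\rangle|\leq\cosh\beta(z,z')\,\big((1-|z|^2)+(1-|z'|^2)\big).
\]
Together with (\ref{lip}) and (\ref{mass}) this gives $\sum_{v\sim v'}|z_v-z_{v'}|^2\leq C_2R^2$. Since $\sum z_v=0$, inequality (\ref{poincare}) with $\alpha=2$, on the cube of indices $v$, gives $\sum_v|z_v|^2\leq C_3R^4$. Adding (\ref{mass}),
\[
R^n\leq C_1R^2+C_3R^4 .
\]
As $n\geq5$, this fails for large $R$.
\end{proof}

Balancing the points and then using their coordinates as test functions is a device of Hersch \cite{He}, applied to graphs by Spielman and Teng \cite{ST}.

\begin{proof}[Proof that (3) implies (1) in Theorem \ref{lattice}]
Let $\pi:\Mult(\mathcal D)\to\Mult(H)$ be an isomorphism, where $H$ is a space on a set $Y$ and has the CPP. Both algebras are commutative and semisimple, so $\pi$ and $\pi^{-1}$ are bounded. The indicator function of a point $x\in\mathbb Z^n$ is an idempotent multiplier which generates a one dimensional ideal. Since $\Mult(H)$ separates the points of $Y$, its image under $\pi$ is the indicator of a single point $y_x$. It follows that $\pi(u)(y_x)=u(x)$ for all $u$.

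Identify each $x$ with $y_x$. For every cube $Q_0$, the map $\pi$ identifies the ideals of multipliers vanishing on $Q_0$. Hence the two quotient norms are equivalent, with a constant independent of $Q_0$. By the CPP one of them is the multiplier norm of $H_{Q_0}$. By Theorem \ref{main} the other is within a factor $3$ of the multiplier norm of $\mathcal D_{Q_0}$. If $n\geq5$ this contradicts Proposition \ref{far}.
\end{proof}

Ofek, Pandey and Shalit \cite{OPS} introduced Banach--Mazur distances between finite dimensional RKHS, and between their multiplier algebras. In that language, the spaces $\mathcal D_{Q_0}$ have Pick constant at most $3$, while their distances from the class of spaces with the CPP are unbounded.

\section{Beyond the Pick Theorem}

We do not know the best constant in Theorem \ref{main}, and we have no reason to think that it is $3$. An explicit formula for the map in Theorem \ref{douglas} might help in finding it.

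Spaces with the CPP also satisfy a commutant lifting theorem, which allows the values of a multiplier to be prescribed only in certain directions. We have not proved that for Markovian spaces. Identity (\ref{leibniz}) uses the full value of $\varphi$ at each point of $F$, and we do not know if there is a substitute.

Finally, the examples in Section 5 are not spaces of holomorphic functions, and Theorem \ref{lattice} treats only one family of networks. We do not have a geometric description of all the networks which, after renorming, come from complex hyperbolic space. Planar networks would be a natural next case after trees.

\end{document}
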